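\documentclass[a4paper,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\MF}{MF}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\TT{\mathbb{T}}
\def\CP{\mathbb{C}P^\infty}
\def\K{\mathcal{K}}
\def\T{\mathcal{T}}
\def\C{\mathcal{C}}
\def\E{\mathcal{E}}
\def\ZK{\mathcal{Z}_\K}
\def\OZK{\Omega\ZK}
\def\DJ{\mathrm{DJ}}
\def\ODJ{\Omega\DJ}
\def\k{\mathbf{k}}
\def\g{\mathfrak{g}}
\def\lie{\mathfrak{l}}
\def\rH{\widetilde{H}}
\def\oB{\overline{\mathrm{B}}}
\def\ZKc{\ZZ\langle\K\rangle}

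\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\title{Loop homology of moment-angle complexes in the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the Pontryagin algebra $H_*(\OZK;\k)$ for every simplicial complex $\K$ and every commutative ring $\k$. This algebra is finitely generated if and only if it is a projective $\k$-module. In that case we give a closed presentation in terms of missing faces and, over a principal ideal domain, a minimal one. We also decompose $\OZK$, without localisation, into a product of loops on suspensions of explicit finite complexes. It follows that Vylegzhanin's conjecture on primitive generation is true, and that for a complex on $m$ vertices the decomposition predicted by Anick holds at every odd prime $p>m/2$.
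\end{abstract}

\maketitle

\section{Introduction}
Let $\K$ be a simplicial complex on $[m]=\{1,\dots,m\}$ without ghost vertices, and let $\k$ be a commutative ring with unit. The \emph{moment-angle complex} $\ZK=(D^2,S^1)^\K$ and the \emph{Davis--Januszkiewicz space} $\DJ(\K)=(\CP,*)^\K$ form a homotopy fibration
\begin{equation}\label{eq:fibration}
\ZK\overset{\iota}\longrightarrow\DJ(\K)\longrightarrow(\CP)^m
\end{equation}
which splits after looping. Thus the Pontryagin algebra $H_*(\OZK;\k)$ is a subalgebra of $H_*(\ODJ(\K);\k)\cong\Ext_{\k[\K]}(\k,\k)$, see \cite{pr,bp}. We are interested in its generators and relations.

The answer is known for flag complexes. Grbi\'c, Panov, Theriault and Wu \cite{gptw} found minimal generators over a field. Vylegzhanin \cite[Theorem 1.1]{vyl} gave a presentation over any ring, which is minimal over a principal ideal domain, and its relations were lifted to homotopy groups in \cite{ptv}. Beyond the flag case, Dobrinskaya \cite{dob} related loop homology to diagonal arrangements. Stanton and Vylegzhanin \cite{sv2} reduced the study of $H_*(\ODJ(\K);\k)$, when it is free over a principal ideal domain, to $1$-neighbourly complexes. They obtained presentations for HMF-presented complexes and for skeleta of flag complexes.

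Over a field, more is known from commutative algebra. Backelin and Roos \cite{br} proved that $\Ext_{\k[\K]}(\k,\k)$ is finitely generated. Berglund computed its Poincar\'e series from connected sets of missing faces \cite{ber1}, and described the homotopy Lie algebra through a finite-dimensional $L_\infty$-algebra spanned by such sets \cite{ber2}. Partially commutative monoids were used in this context by J\"ollenbeck \cite{jol}.

In this paper there is no restriction on either $\K$ or $\k$. The method has four steps.
\begin{enumerate}
\item Choose a cobar model for $\ODJ(\K)$ whose squarefree part is carried by faces of permutohedra.
\item Extract from it a dg Lie ring $\lie$ of finite rank, with components $\lie_J$, $J\subset[m]$, and with a bracket defined only for disjoint subsets. Its enveloping algebra satisfies a Poincar\'e--Birkhoff--Witt theorem without any flatness assumption.
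\item Compute the homology of $\lie$ by means of the Taylor resolution.
\item Realise each $\lie_J$ by a map from a finite complex to $\OZK$.
\end{enumerate}

\subsection{Main results}
Let $\MF(\K)$ be the set of missing faces (minimal non-faces) of $\K$. Consider the exterior ring on generators $e_I$, $I\in\MF(\K)$, with its monomial basis $e_S$, $S\subset\MF(\K)$. Let $c(S)$ be the number of components of the graph on $S$ in which intersecting sets are adjacent. For $\varnothing\neq J\subset[m]$ put
$$\T_J:=\ZZ\big\{e_S:\ \textstyle\bigcup S=J\big\},\qquad \deg e_S:=2|J|-|S|,\qquad dx:=\omega_J\wedge x,\qquad \omega_J:=\displaystyle\sum_{I\in\MF(\K_J)}e_I.$$
The monomials with $c(S)\leq r$ span a subcomplex $\T_J^r$, which is zero for $r\leq 0$. Define
$$L_J=L_J(\K;\k),\qquad (L_J)_d:=H_{d+1}(\T^1_J\otimes\k).$$
Then $L_J=0$ for $J\in\K$. For $J\notin\K$ we have $(L_J)_d\cong\rH^{2|J|-d-3}(\mathcal N_J;\k)$, where $\mathcal N_J$ is the simplicial complex of those $S\subset\MF(\K_J)$ which are disconnected or do not cover $J$. If $A\cap B=\varnothing$ and $x\in\T^1_A\otimes\k$, $y\in\T^1_B\otimes\k$ are cycles, then
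\begin{equation}\label{eq:bracket}
\{x,y\}:=x\wedge\omega_{A\sqcup B}\wedge y
\end{equation}
is a cycle in $\T^1_{A\sqcup B}\otimes\k$. This defines a bracket $L_A\otimes L_B\to L_{A\sqcup B}$.

\begin{thm}\label{thm:main}
For any simplicial complex $\K$ without ghost vertices and any commutative ring $\k$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] the $\k$-algebra $H_*(\OZK;\k)$ is finitely generated;
\item[(b)] it is finitely presented;
\item[(c)] it is a projective $\k$-module;
\item[(d)] the $\k$-modules $L_J(\K;\k)$, $J\notin\K$, are projective.
\end{enumerate}
If they hold, there is an isomorphism of Hopf algebras, with all $L_J$ primitive,
\begin{equation}\label{eq:presentation}
H_*(\OZK;\k)\cong T\Big(\bigoplus_{J\notin\K}L_J\Big)\Big/\Big(xy-(-1)^{|x||y|}yx=\{x,y\}:\ x\in L_A,\ y\in L_B,\ A\cap B=\varnothing\Big).
\end{equation}
\end{thm}
When the conditions fail, the algebra is described by Corollary \ref{crl:general}; that presentation is necessarily infinite. Over a field, \eqref{eq:presentation} should be regarded as a form of Berglund's description \cite{ber2}. The new points are arbitrary coefficients and the finiteness criterion.

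The presentation \eqref{eq:presentation} requires no rewriting, but it is usually not minimal. Give $L_J$ the multidegree $J$, and put
$$\E_{n,d,J}:=\Img\Big(H_{n+d}\big((\T^n_J/\T^{n-2}_J)\otimes\k\big)\to H_{n+d}\big((\T^{n+1}_J/\T^{n-1}_J)\otimes\k\big)\Big).$$
For a finitely generated module $M$ over a principal ideal domain, let $\gen M$ and $\rel M$ be the least numbers of generators of $M$ and of its torsion submodule.

\begin{thm}\label{thm:minimal}
Suppose that the conditions of Theorem \ref{thm:main} hold.
\begin{enumerate}
\item For $n\geq1$, the module $\Tor_n^{H_*(\OZK;\k)}(\k,\k)$ is concentrated in squarefree multidegrees. Its component of degree $d$ and multidegree $J$ is $\E_{n,d,J}$.
\item If $\k$ is a principal ideal domain, then $H_*(\OZK;\k)$ has a presentation with exactly $\gen\E_{1,d,J}$ generators and $\gen\E_{2,d,J}+\rel\E_{1,d,J}$ relations in each degree $(d,J)$, and none in other degrees. All relations are Lie polynomials. No homogeneous presentation has fewer generators or fewer relations in any degree.
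\end{enumerate}
\end{thm}
The relations are written down in Theorem \ref{thm:relations}. For flag $\K$ the conditions hold over every ring and $\E_{n,|J|,J}\cong\rH_{n-1}(\K_J;\k)$, so we recover \cite[Theorem 1.1]{vyl} (Example \ref{exm:flag}).

We also remove the flag hypothesis from the decomposition of $\OZK$ in \cite[Theorem 1.2]{vyl}. Faces of the permutohedron on a set $J$ correspond to ordered partitions $(I_1|\dots|I_r)$ of $J$. Let $P_J(\K)$ be the union of the faces with all $I_s\in\K$, and let $P'_J(\K)$ be the union of those among them with $\max(J)\notin I_r$. For $|J|\geq2$ put
$$W_J:=\Sigma^{|J|}\big(P_J(\K)/P'_J(\K)\big).$$
We will see that $\rH_*(W_J;\k)\cong L_J$. For a family $\nu=(\nu_J)_{J\notin\K}$ of nonnegative integers, write $W^{\wedge\nu}:=\bigwedge_J W_J^{\wedge\nu_J}$ and $t^\nu:=\prod_J t_J^{\nu_J}$.

\begin{thm}\label{thm:decomposition}
For any simplicial complex $\K$ without ghost vertices there is a homotopy equivalence
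$$\OZK\simeq\prod_{\nu\neq0}\big(\Omega\Sigma W^{\wedge\nu}\big)^{\times D_\nu},\qquad\text{where}\quad\prod_{\nu\neq 0}(1-t^\nu)^{D_\nu}=\sum_{\{J_1,\dots,J_r\}}(-1)^r\,t_{J_1}\cdots t_{J_r}.$$
The sum is over all sets of pairwise disjoint non-faces of $\K$, including the empty set. In particular, $\pi_N(\ZK)\cong\bigoplus_\nu\pi_N(\Sigma W^{\wedge\nu})^{\oplus D_\nu}$.
\end{thm}

\begin{crl}\label{crl:anick}
\begin{enumerate}
\item The space $\OZK$ is homotopy equivalent to a finite type product of spheres and loops on spheres if and only if each $W_J$ is homotopy equivalent to a wedge of spheres. The same is true after localisation.
\item At every odd prime $p>m/2$, the space $\OZK$ is a product of loops on spheres and loops on Moore spaces. Moore spaces occur if and only if some $L_J(\K;\ZZ)$ has $p$-torsion.
\end{enumerate}
\end{crl}
Theriault \cite{th} showed that $\OZK$ is a product of loops on certain suspensions. Explicit integral decompositions were known for special families, such as skeleta of flag complexes \cite{st1} and two-dimensional complexes \cite{st2}. For general $\K$, Stanton and Vylegzhanin \cite{sv1} proved Anick's conjecture by inverting a finite set of primes, which includes the torsion primes of $H_*(\OZK;\ZZ)$; their general bound on these primes is $2^{m2^{2^m}}$. Since loops on odd primary Moore spaces decompose into the spaces of Anick's list (see \cite[\S2]{sv1}), part (2) gives his decomposition at all odd $p>m/2$.

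\subsection{Organisation of the paper}
Section \ref{sec:algebra} introduces squarefree Lie algebras, and Section \ref{sec:toric} sets up the model for $\ODJ(\K)$. Section \ref{sec:calculations} identifies $H_*(\OZK;\k)$ with the homology of an enveloping algebra. Theorems \ref{thm:main} and \ref{thm:minimal} are proved in Section \ref{sec:presentations}, together with \cite[Conjecture 3.5]{vyl}. Theorem \ref{thm:decomposition} and its corollary are proved in Section \ref{sec:homotopy}. Appendix \ref{sec:appendix} contains the proofs of the Poincar\'e--Birkhoff--Witt type statements.

\section{Preliminaries: algebra}\label{sec:algebra}
\subsection{Conventions}
Differentials have degree $-1$, the Koszul sign rule is in force, and $[x,y]=xy-(-1)^{|x||y|}yx$. Most of our complexes have an additional multigrading by $\ZZ_{\geq0}^m$. Subsets of $[m]$ are identified with squarefree multidegrees. We write $M_\k:=M\otimes\k$. A quasi-isomorphism of bounded below complexes of free abelian groups is a homotopy equivalence, so it survives any change of coefficients.

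The bar construction is denoted by $\oB$. As in \cite{vyl}, $d[x|y]=[\overline xy]$ for cycles $x,y$, where $\overline x=(-1)^{|x|+1}x$. Let $X$ be a multigraded dg coalgebra with $X_0=\ZZ$, whose components are free of finite rank. Its cobar construction is $\Cob X=T(s^{-1}\overline X)$, with
\begin{equation}\label{eq:cobar}
d(s^{-1}c)=-s^{-1}dc+\sum(-1)^{|c'|}s^{-1}c'\cdot s^{-1}c'',\qquad\overline\Delta c=\sum c'\otimes c''.
\end{equation}
We use three standard facts \cite{hms}: the functor $\Cob$ preserves quasi-isomorphisms of such coalgebras; the unit $X\to\oB\Cob X$ is a quasi-isomorphism; and the twisted tensor product $X\otimes_\tau\Cob X$ has homology $\ZZ$. There are no convergence issues, since word length is bounded in each multidegree.

\subsection{Squarefree Lie algebras}
\begin{dfn}
A \emph{squarefree Lie algebra} $\g$ consists of complexes of $\k$-modules $\g_J$, $\varnothing\neq J\subset[m]$, and chain maps $\{-,-\}:\g_A\otimes\g_B\to\g_{A\sqcup B}$ for disjoint $A,B$, which satisfy the graded antisymmetry and Jacobi identities. Its \emph{enveloping algebra} is
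$$U(\g):=T\Big(\bigoplus_J\g_J\Big)\Big/\big([x,y]-\{x,y\}:\ x\in\g_A,\ y\in\g_B,\ A\cap B=\varnothing\big).$$
\end{dfn}
A \emph{word} is a sequence $w=(J_1,\dots,J_r)$ of non-empty subsets of $[m]$, and $\g^{\otimes w}:=\g_{J_1}\otimes\dots\otimes\g_{J_r}$. If $J_t\cap J_{t+1}=\varnothing$, let $\sigma_t$ be the map on $\g^{\otimes w}$ that swaps these two factors, with the Koszul sign, and let $\beta_t$ be the map that brackets them. Thus $U(\g)$ is the quotient of $\bigoplus_w\g^{\otimes w}$ by the images of the maps $1-\sigma_t-\beta_t$.

A \emph{heap} is a class of words modulo swaps of adjacent disjoint letters \cite{cf,vie}. We fix one word in each heap, call it \emph{normal}, and use it to define $\g^{\otimes h}$ for a heap $h$. A \emph{pyramid of type $i$} is the heap of a word $(J_r,\dots,J_1,J_0)$, $r\geq0$, such that
$$\max(J_0)=i,\qquad\text{and}\qquad\max(J_t)<i,\quad J_t\cap(J_{t-1}\cup\dots\cup J_0)\neq\varnothing\quad\text{for }t\geq1.$$
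Let $V_i(\g)$ be the sum of the complexes $\g^{\otimes p}$ over all pyramids $p$ of type $i$. We map it to $U(\g)$ by $x_r\otimes\dots\otimes x_0\mapsto[x_r,[\dots[x_1,x_0]\dots]]$.

Finally, the shuffle products of $[x_1],\dots,[x_n]$, where $x_t\in\g_{J_t}$ and the $J_t$ are pairwise disjoint, span a dg subcoalgebra $\CE(\g)\subset\oB U(\g)$. This is the squarefree Chevalley--Eilenberg complex. It is filtered by $n$, and
$$\CE_n(\g)_J\cong\bigoplus s\g_{J_1}\otimes\dots\otimes s\g_{J_n},$$
where the sum is over unordered partitions of $J$ into $n$ blocks.

\begin{prp}\label{prp:pbw}
Let $\g$ be a squarefree Lie algebra over any commutative ring.
\begin{enumerate}
\item The multiplication $\bigoplus_h\g^{\otimes h}\to U(\g)$, where $h$ runs over all heaps, is an isomorphism of complexes.
\item Every heap is uniquely a product of pyramids of non-increasing types. The multiplication $T(V_m(\g))\otimes\dots\otimes T(V_1(\g))\to U(\g)$ is an isomorphism of complexes.
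\item If the $\g_J$ are bounded complexes of projective modules, then $\CE(\g)\to\oB U(\g)$ is a quasi-isomorphism.
\end{enumerate}
\end{prp}
The proof is given in Appendix \ref{sec:appendix}.

\subsection{The Lie ring of a squarefree coalgebra}
Here $\k=\ZZ$, and all components are free of finite rank.
\begin{lmm}\label{lmm:comparison}
Let $f_J:M_J\to M'_J$, $\varnothing\neq J\subset[m]$, be maps of finitely filtered complexes, with restrictions $g_J:N_J\to N'_J$ to the first terms of the filtrations. Suppose that on the $r$-th quotients $f_J$ induces $\bigoplus g_{J_1}\otimes\dots\otimes g_{J_r}$, the sum being over unordered partitions of $J$ into $r$ blocks. Then all $f_J$ are quasi-isomorphisms if and only if all $g_J$ are.
\end{lmm}
\begin{proof}
If $g_B$ is a quasi-isomorphism for all $B\subsetneq J$, then so is $M_J/N_J\to M'_J/N'_J$. Apply the five lemma and induction on $|J|$.
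\end{proof}
By Proposition \ref{prp:pbw}(1), the lemma applies to the filtration of $U(\g)_J$ by word length. Hence a map $f$ of squarefree Lie rings is a quasi-isomorphism if and only if $U(f)$ is.

A \emph{squarefree coalgebra} is a cocommutative dg coalgebra $X$ as above, concentrated in squarefree multidegrees. Let $\Lie(X)_J\subset(\Cob X)_J$ be the span of the iterated commutators of generators. The two tensor factors in \eqref{eq:cobar} have disjoint multidegrees, so by cocommutativity the quadratic term is a sum of commutators. Thus $\Lie(X)$ is a squarefree Lie ring. The natural map $T(s^{-1}\overline X)\to U(\Lie X)$ is surjective and has an obvious left inverse. Therefore
$$U(\Lie X)=\Cob X,$$
and the functor $\Lie$ preserves quasi-isomorphisms.

\section{Preliminaries: toric topology}\label{sec:toric}
\subsection{The cobar model}
We use Moore loops, and $C_*$ denotes normalised singular chains. Let $u_i\in H_1(\ODJ(\K))$ be the standard generators, and put $\widehat u_I:=u_{i_1}\cdots u_{i_k}$ for $I=\{i_1<\dots<i_k\}$. The splitting of \eqref{eq:fibration} gives a homotopy equivalence $\OZK\times\TT^m\to\ODJ(\K)$, see \cite[Proposition 3.1 and Lemma B.2]{vyl}. So for every $\k$ we have an isomorphism of modules
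\begin{equation}\label{eq:splitting}
H_*(\OZK;\k)\otimes\Lambda[m]\to H_*(\ODJ(\K);\k),\qquad a\otimes u_I\mapsto(\Omega\iota)_*(a)\cdot\widehat u_I,
\end{equation}
where $\Lambda[m]=\Lambda[u_1,\dots,u_m]$. We regard $H_*(\OZK;\k)$ as a subalgebra of $H_*(\ODJ(\K);\k)$.

Let $\ZKc$ be the coalgebra dual to the Stanley--Reisner ring $\ZZ[\K]$. Its cobar construction is
$$\C=\C(\K)=T(x_\alpha:\ \alpha\neq0,\ \supp\alpha\in\K),\qquad\deg x_\alpha=2|\alpha|-1,\qquad dx_\alpha=\sum_{\beta+\gamma=\alpha;\ \beta,\gamma\neq0}x_\beta x_\gamma.$$
We also write $u_i$ for $x_{\{i\}}$. If $\K$ is a simplex, then $H(\C)$ is the exterior ring on the $u_i$.

Let $\lie^+$ be the Lie ring of the squarefree part of $\ZKc$. Thus $\lie^+_J\subset\C_J$ is spanned by the iterated commutators of $x_{I_1},\dots,x_{I_r}$, where $J=I_1\sqcup\dots\sqcup I_r$ and $I_s\in\K$. Our main object is its subring
$$\lie=\lie(\K),\qquad\lie_J:=\lie^+_J\ \text{ for }|J|\geq2,\qquad\lie_{\{i\}}:=0.$$
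Let $\C'_J\subset\C_J$ be the subcomplex spanned by the monomials $x_{I_1}\cdots x_{I_r}$ with $\max(J)\notin I_r$. By the Jacobi identity, $\lie^+_J$ is spanned by the elements $[x_{I_1},[\dots[x_{I_{r-1}},x_{I_r}]\dots]]$ with $\max(J)\in I_r$. Such an element equals $x_{I_1}\cdots x_{I_r}$ modulo $\C'_J$. Hence
\begin{equation}\label{eq:dynkin}
\lie_J\to\C_J/\C'_J\quad\text{is an isomorphism of complexes for }|J|\geq2.
\end{equation}

\subsection{Permutohedral complexes}
It is known that $\C$ is a model for $\ODJ(\K)$ \cite{pr,zhu}. We need a specific quasi-isomorphism, which we build from permutohedra in the spirit of \cite{mil,dob}. The complexes $P_J(\K)$ are studied in \cite{pt}.

Let $P_J\subset\RR^J$ be the convex hull of the bijections $J\to\{0,\dots,|J|-1\}$. The product
$$P_A\times P_B\to P_{A\sqcup B},\qquad(t,t')\mapsto(t,\ t'+|A|)$$
is associative, and the face $(I_1|\dots|I_r)$ is the image of $P_{I_1}\times\dots\times P_{I_r}$. Together with the Eilenberg--Zilber map and the product in $\Lambda[m]$, it gives an associative product on the complexes $C_*(P_J)\otimes u_J$, defined for disjoint sets.

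We construct multiplicative chain maps $\phi:\C_J\to C_*(P_J)\otimes u_J$, once and for all, for the full simplex. Put $\phi(u_i):=\mathrm{pt}\otimes u_i$. For $|I|=2$ the chain $\phi(dx_I)$ is the difference of the endpoints of $P_I$, and for $|I|>2$ it is a cycle of positive dimension. Since $P_I$ is convex, we can choose $\phi(x_I)$ with boundary $\phi(dx_I)$. By induction this boundary is a sum of fundamental chains of the facets, so $\phi(x_I)$ is a fundamental chain of $P_I$. Therefore $\phi$ sends monomials to fundamental chains of faces. Comparing the skeletal filtrations, we see that it restricts to quasi-isomorphisms
$$\C(\K)_J\to C_*(P_J(\K))\otimes u_J,\qquad\C(\K)'_J\to C_*(P'_J(\K))\otimes u_J.$$
With \eqref{eq:dynkin}, this gives $H(\lie_J\otimes\k)\cong\rH_*(W_J;\k)$.

Define $\lambda:S^1\times\RR\to\Sigma S^1\subset\CP$ by $\lambda(z,s)=z\wedge s$ for $s\in[0,1]$, and $\lambda(z,s)=*$ otherwise. For $t\in P_J$ and $z\in\TT^J$, let $\gamma(t,z)$ be the loop of length $|J|$ in $(\CP)^J$ with coordinates
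$$s\mapsto\lambda(z_j,s-t_j),\qquad j\in J.$$
So the $j$-th coordinate moves only during the interval $[t_j,t_j+1]$. The maps $\gamma$ take products to concatenations. In particular, they restrict to maps $P_J(\K)\times\TT^J\to\ODJ(\K)$. We identify $u_J$ with the cross product of fixed fundamental cycles of the circles in $\TT^J$. Then the chain maps $\gamma_\#\phi:\C_J\to C_*(\ODJ(\K))$ are multiplicative.

\begin{prp}\label{prp:theta}
The maps $\gamma_\#\phi$ extend to a quasi-isomorphism of dg algebras $\Theta:\C(\K)\to C_*(\ODJ(\K))$.
\end{prp}
\begin{proof}
For non-squarefree $\alpha$ we choose $\Theta(x_\alpha)\in C_*(\Omega(\CP)^{\supp\alpha})$ by induction on $|\alpha|$. This is possible because the cycle $\Theta(dx_\alpha)$ has degree $2|\alpha|-2>|\supp\alpha|$, while $\Omega(\CP)^{\supp\alpha}\simeq\TT^{\supp\alpha}$. We obtain a map $\Theta$ which is natural for inclusions of complexes on $[m]$; ghost vertices are allowed in this proof. It is a quasi-isomorphism for simplices, where both sides have exterior homology on the $u_i$.

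Consider the composite $\ZKc\to\oB\,\C(\K)\to\oB\,C_*(\ODJ(\K))$. Its target is naturally quasi-isomorphic to $C_*(\DJ(\K))$, see \cite{fht}. So both ends satisfy the Mayer--Vietoris property for unions $\K_1\cup\K_2$. By induction on the number of faces, the composite is a quasi-isomorphism. Hence so is $\oB\Theta$.

Both augmentation ideals have no homology in degree $0$. Suppose that the cone of $\Theta$ has its first non-zero homology in degree $n$. In the cone of $\oB\Theta$, words of length at least two contribute only in degrees $\geq n+3$. So this cone has non-zero homology in degree $n+1$, a contradiction.
\end{proof}

\section{Main calculations}\label{sec:calculations}
\subsection{Removing the exterior factor}
Let $Q=Q(\K)=\Lambda[\xi_1,\dots,\xi_m]\otimes\ZKc$ be the dg coalgebra dual to the Koszul complex of $\ZZ[\K]$, and let $R\subset Q$ be its squarefree part. The inclusion is a quasi-isomorphism by \cite[Lemma 3.2.6]{bp}. The projection $Q\to\ZKc$ induces maps $F:=\Cob R\to\C$ and $\Lie(R)\to\lie^+$.

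\begin{prp}\label{prp:exterior}
The map $U(\lie)\otimes\Lambda[m]\to\C$, $a\otimes u_I\mapsto a\widehat u_I$, is a quasi-isomorphism. The Lie rings $\lie$ and $\Lie(R)$ are connected by quasi-isomorphisms.
\end{prp}
\begin{proof}
We first show that $j:\Lambda[m]\to Q\otimes_\tau\C$, $u_I\mapsto1\otimes\widehat u_I$, is a quasi-isomorphism. Filter $Q\otimes_\tau\C$ by the number of $\xi$'s. The associated graded complex is $\Lambda[\xi]\otimes(\ZKc\otimes_\tau\C)$, so the inclusion of the subcomplex $\Lambda[\xi]\otimes1\otimes1$ is a quasi-isomorphism. Hence the inclusion of $\K$ into the full simplex induces a quasi-isomorphism of the complexes $Q\otimes_\tau\C$, which commutes with $j$. For the full simplex we have $H(Q)=\ZZ$ and $H(\C)=\Lambda[m]$, and the claim follows by filtering by the multidegree of the factor $Q$. The same filtration shows that $R\otimes_\tau\C\to Q\otimes_\tau\C$ is a quasi-isomorphism.

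Now let $M$ be the cone of the map of left $F$-modules $\mu:F\otimes\Lambda[m]\to\C$, $a\otimes u_I\mapsto a\widehat u_I$. Since $R\otimes_\tau F\simeq\ZZ$, the previous paragraph shows that $R\otimes_\tau M$ is acyclic. The complex $(R\otimes_\tau M)_\alpha/M_\alpha$ is filtered with quotients $R_J\otimes M_{\alpha-J}$, $J\neq\varnothing$. By induction on $|\alpha|$, every $M_\alpha$ is acyclic. So $\mu$ is a quasi-isomorphism.

Apply Lemma \ref{lmm:comparison} to $\mu$ in squarefree multidegrees, filtering by word length and counting $u_I$ as a word of length $|I|$. Here $N'_J=\lie^+_J$, while $N_J=\Lie(R)_J$ for $|J|\geq2$ and $N_{\{i\}}=\Lie(R)_{\{i\}}\oplus\ZZ u_i$. It follows that $\Lie(R)_J\to\lie_J$ is a quasi-isomorphism for $|J|\geq2$. The complexes $\Lie(R)_{\{i\}}=s^{-1}R_{\{i\}}$ are acyclic, because $\K$ has no ghost vertices.

Let $\mathfrak f\subset\Lie(R)$ consist of the components with $|J|\geq2$. Then $\lie\leftarrow\mathfrak f\to\Lie(R)$ are quasi-isomorphisms. Hence so are $U(\lie)\leftarrow U(\mathfrak f)\to F$, and these maps commute with the maps to $\C$.
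\end{proof}

\subsection{The Taylor complex}
\begin{prp}\label{prp:taylor}
For every $\k$ there are isomorphisms $L_J(\K;\k)\cong H(\lie_J\otimes\k)$ that take \eqref{eq:bracket} to the bracket of $\lie$. The filtered complexes $\T_J$ and $\CE(\lie)_J$ are connected by filtered maps that are quasi-isomorphisms on the filtration quotients.
\end{prp}
\begin{proof}
Make $\T:=\ZZ\oplus\bigoplus_J\T_J$ a squarefree coalgebra as follows. The component $\T_{A\sqcup B}\to\T_A\otimes\T_B$ of the coproduct sends $e_S\wedge e_{S'}$ to $e_S\otimes e_{S'}$ if $\bigcup S=A$ and $\bigcup S'=B$, and kills the other monomials.

Let $\mathbf T$ be the Taylor resolution of $\ZZ[\K]$ over $\ZZ[m]=\ZZ[v_1,\dots,v_m]$. It is a commutative dg algebra with basis $f_S$, $S\subset\MF(\K)$, and product $f_Sf_{S'}=v^{(\bigcup S)\cap(\bigcup S')}f_S\wedge f_{S'}$, see \cite{gem,ber1}. The coalgebra $\T$ is dual to $\mathbf T\otimes_{\ZZ[m]}\ZZ$. If $\mathbf K$ is the Koszul resolution of $\ZZ$, we have quasi-isomorphisms of commutative dg algebras
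$$\mathbf T\otimes_{\ZZ[m]}\ZZ\longleftarrow\mathbf T\otimes_{\ZZ[m]}\mathbf K\longrightarrow\ZZ[\K]\otimes_{\ZZ[m]}\mathbf K.$$
Dualising the squarefree parts, we connect $\T$ with $R$ by quasi-isomorphisms of squarefree coalgebras. By Proposition \ref{prp:exterior}, $\Lie(\T)$ is then connected with $\lie$ by quasi-isomorphisms of Lie rings.

By cocommutativity, the unit $\T\to\oB\Cob\T$ takes values in $\CE(\Lie\T)$. The resulting coalgebra map $\eta:\T\to\CE(\Lie\T)$ is a quasi-isomorphism by Proposition \ref{prp:pbw}(3). On both sides, the $r$-th filtration term is the kernel of the reduced coproduct with $r+1$ factors. On both sides, the coproduct with $r$ factors identifies the $r$-th quotient with a sum of tensor products of the first terms. So Lemma \ref{lmm:comparison} applies, and $\eta$ is a quasi-isomorphism on all filtration quotients. In particular, the inclusion $s^{-1}\T^1_J\to\Lie(\T)_J$ is a quasi-isomorphism.

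It remains to compare the brackets. Let $x\in\T^1_A\otimes\k$ and $y\in\T^1_B\otimes\k$ be cycles, where $A\cap B=\varnothing$. Then \eqref{eq:cobar} gives
$$d\,s^{-1}(x\wedge y)=-s^{-1}(\omega_{A\sqcup B}\wedge x\wedge y)+(-1)^{\deg x}[s^{-1}x,s^{-1}y],$$
where $\deg x$ is the degree in $\T$. Hence $[s^{-1}x,s^{-1}y]$ is homologous to $s^{-1}(x\wedge\omega_{A\sqcup B}\wedge y)$.
\end{proof}

\begin{crl}\label{crl:join}
If $\K_J$ is a join of two complexes with non-empty vertex sets, then $H(\lie_J\otimes\k)=0$.
\end{crl}
\begin{proof}
Each missing face lies in one of the two factors, so $\T^1_J=0$.
\end{proof}

\subsection{Realisation by maps of finite complexes}
\begin{prp}\label{prp:realisation}
For $|J|\geq2$ there is a pointed map $\theta_J:W_J\to\OZK$ such that, for every $\k$, the composite
$$H(\lie_J\otimes\k)\cong\rH_*(W_J;\k)\xrightarrow{\ \theta_{J*}\ }H_*(\OZK;\k)\subset H_*(\ODJ(\K);\k)$$
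is induced by $\Theta$.
\end{prp}
\begin{proof}
\emph{Construction.} Put $i=\max(J)$, and let $\varepsilon_j:\TT^J\to\TT^J$ replace the $j$-th coordinate by the basepoint. For $t\in P_J(\K)$ and $t_i+1\leq s\leq|J|$, the paths $\gamma(t,z)|_{[0,s]}$ and $\gamma(t,\varepsilon_iz)|_{[0,s]}$ end at the same point. Let $f(t,z)$ be the first path followed by the reverse of the second, for $s=t_i+1$. Increasing $s$ to $|J|$ gives a homotopy
$$f\simeq\gamma\cdot(\gamma\varepsilon_i)^{-1}.$$
If $t\in P'_J(\K)$, then $t_j\geq t_i+1$ for some $j$, and $f(t,z)$ does not depend on $z_j$.

Replace $\ODJ(\K)$ by an H-equivalent topological group $G$. For a map $g:P_J(\K)\times\TT^J\to G$ put $\nabla_jg:=g\cdot(g\varepsilon_j)^{-1}$. The following properties are immediate.
\begin{itemize}
\item We have $\nabla_jg=1$ on the subspace $\{z_j=*\}$. The property of being $1$ on this subspace is preserved by every $\nabla_l$.
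\item If $g(t,-)$ does not depend on $z_j$, then neither does $\nabla_lg(t,-)$, and $\nabla_jg(t,-)=1$.
\end{itemize}
Let $g$ be the result of applying all $\nabla_j$, $j\in J$, to $f$ in some order. Then $g(t,z)=1$ whenever $t\in P'_J(\K)$ or some $z_j=*$. So $g$ descends to a map $W_J\to G$. Since $W_J$ is simply connected, its composite with $G\to\TT^m$ is null-homotopic, and it lifts to a map $\theta_J:W_J\to\OZK$.

\emph{Effect on homology.} Let $x\in H(\lie_J\otimes\k)$ and $\phi_*(x)=a\otimes u_J$, where $a\in H_*(P_J(\K);\k)$. We must show that $g_*(a\times u_J)=\gamma_*(a\times u_J)$.

For $A\subset J$, let $\pi_A$ be the composite of the $\varepsilon_j$ with $j\notin A$. By construction, $g$ is homotopic to the map $(t,z)\mapsto h(t,z,\dots,z)$, where
$$h(t,z^1,\dots,z^N)=\gamma(t,z^1)\cdot\prod_{s=2}^N\gamma(t,\pi_{A_s}z^s)^{\pm1},\qquad A_s\subsetneq J.$$
The diagonal of $\TT^J$ sends $u_J$ to $\sum\pm u_{B_1}\times\dots\times u_{B_N}$. The sum is over all decompositions $J=B_1\sqcup\dots\sqcup B_N$, with empty parts allowed. Consider the restriction of $h$ to $P_J(\K)\times\TT^{B_1}\times\dots\times\TT^{B_N}$.

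If $B_1=J$, the restriction is homotopic to $\gamma$, and this term contributes $\gamma_*(a\times u_J)$.

If $B_s\not\subset A_s$ for some $s\geq2$, the restriction does not depend on one of the circle coordinates, and the term vanishes.

In the remaining cases at least two of the sets $B_s$ are non-empty. Put $\K':=\K_{B_1}*\dots*\K_{B_N}\supset\K_J$. For $z\in\TT^{B_s}$ and $t$ in the face $(I_1|\dots|I_r)$, the loop $\gamma(t,z)$ lies in $\DJ(\K)$ as soon as all $I_l\cap B_s\in\K$. So the restriction of $h$ extends to a map
$$P_J(\K')\times\TT^{B_1}\times\dots\times\TT^{B_N}\to G.$$
By naturality of $\phi$, the image of $a$ in $H_*(P_J(\K');\k)$ comes from $H(\lie(\K')_J\otimes\k)$. This module is zero by Corollary \ref{crl:join}, so these terms vanish as well.
\end{proof}

\subsection{The Pontryagin algebra}
\begin{thm}\label{thm:model}
For every $\k$, the map $\Theta$ induces an isomorphism of algebras
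$$H(U(\lie)_\k)\cong H_*(\OZK;\k).$$
\end{thm}
\begin{proof}
The complex $\lie_J$ is a direct sum of complexes $\ZZ$ and $\ZZ\xrightarrow{q}\ZZ$ with $q\geq1$. Homotopy classes of maps from such a summand to a torsion-free complex $X$ correspond to elements of $H(X)$ and of $H(X\otimes\ZZ/q)$, respectively, in the top degree of the summand. By Proposition \ref{prp:realisation} for the rings $\ZZ$ and $\ZZ/q$, the map $\Theta|_{\lie_J}$ is therefore chain homotopic to a map that factors through $C_*(\OZK)$.

Since $\Omega\iota$ is multiplicative, the same is true for the maps $\lie^{\otimes h}\to C_*(\ODJ(\K))$. By Proposition \ref{prp:pbw}(1), $\Theta_*$ sends $H(U(\lie)_\k)$ into $H_*(\OZK;\k)$. The composite
$$H(U(\lie)_\k)\otimes\Lambda[m]\xrightarrow{\ \Theta_*\otimes\mathrm{id}\ }H_*(\OZK;\k)\otimes\Lambda[m]\xrightarrow{\ \eqref{eq:splitting}\ }H_*(\ODJ(\K);\k)$$
is an isomorphism by Propositions \ref{prp:theta} and \ref{prp:exterior}. The second map is an isomorphism, hence so is the first.
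\end{proof}
This isomorphism defines the multigrading on $H_*(\OZK;\k)$.

\section{Generators and relations in the general case}\label{sec:presentations}
\subsection{Arbitrary coefficients}
\begin{crl}\label{crl:general}
For any $\K$ and $\k$, the algebra $H_*(\OZK;\k)$ is the quotient of the algebra $\bigoplus_wH(\lie^{\otimes w}\otimes\k)$, with the cross product, by the span of the elements $\zeta-\sigma_{t*}\zeta-\beta_{t*}\zeta$. As a module,
$$H_*(\OZK;\k)\cong\bigoplus_hH(\lie^{\otimes h}\otimes\k),$$
where $h$ runs over all heaps.
\end{crl}
\begin{proof}
The second statement follows from Theorem \ref{thm:model} and Proposition \ref{prp:pbw}(1). The stated relations hold in $H(U(\lie)_\k)$ and reduce every class to a sum of classes indexed by normal words. This proves the first statement.
\end{proof}

\subsection{Finite generation}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{crl:general}, each $L_J$ is a direct summand of $H_*(\OZK;\k)$. So (c) implies (d).

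Assume (d). A bounded complex of projective modules with projective homology is homotopy equivalent to its homology. Hence $H(\lie^{\otimes h}\otimes\k)\cong L^{\otimes h}$. By Proposition \ref{prp:pbw}(1), the map $U(L)\to H(U(\lie)_\k)$ is an isomorphism. With Proposition \ref{prp:taylor} and Theorem \ref{thm:model}, this gives \eqref{eq:presentation} and (c). The elements of $L_J$ are primitive, since they come from the suspension $W_J$. The modules $L_J$ are finitely generated and projective, so (b) holds. Clearly (b) implies (a).

It remains to show that $H(U(\lie)_\k)$ is not finitely generated if (d) fails. Decompose each $\lie_J$ into summands $\ZZ$ and $\ZZ\xrightarrow{q}\ZZ$. If all the modules $\k/q$ were projective, then (d) would hold. So for one of these $q$ and some prime $\mathfrak p\subset\k$, the element $q\in\k_{\mathfrak p}$ is neither zero nor a unit. Localisation preserves finite generation. We may thus assume that $\k$ is local, with maximal ideal $\mathfrak m$ and residue field $\FF$.

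Choose $J$ minimal such that $\lie_J$ has a summand $\ZZ b\oplus\ZZ a$ with
$$db=qa,\qquad 0\neq q\in\mathfrak m.$$
Killing the multidegrees that are not supported on $J$ gives a surjection of homology algebras. So we may assume that $J=[m]$.

Write $\overline L:=L(\K;\FF)$. We have already shown that $H(U(\lie)_\FF)=U(\overline L)$. Both $a$ and $b$ define classes in $\overline L_J$. Let $\overline L'\subset\overline L$ be obtained by replacing $\overline L_J$ with the kernel of the $b$-coordinate. The $b$-coordinate of a cycle in $\lie_J\otimes\k$ annihilates $q$, so it lies in $\mathfrak m$. Hence $L_J(\K;\k)$ maps to $\overline L'_J$. By minimality of $J$, the maps $L_B(\K;\k)\to\overline L_B$ are onto for $B\subsetneq J$. So all brackets lie in $\overline L'$. No non-empty set is disjoint from $J$, and therefore $U(\overline L)$ is a free product:
$$U(\overline L)=U(\overline L')*\FF[b].$$
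Let $\epsilon:U(\overline L)\to\FF[b]$ be the projection, and let $\mathcal I$ be the right ideal generated by $U(\overline L')_{>0}$. Then $\Ker\epsilon=\bigoplus_{j\geq0}b^j\mathcal I$, and left multiplication by $b$ is injective.

Let $\mathcal B\subset U(\overline L)$ be the image of $H(U(\lie)_\k)$. By Proposition \ref{prp:pbw}(1), the complex $(\ZZ b\oplus\ZZ a)^{\otimes n}$ is a direct summand of $U(\lie)$, and the coefficient of $b^n$ in $\epsilon$ is the $b^{\otimes n}$-coordinate. In this summand $b^{\otimes n}$ spans the top degree, and
$$d(b^{\otimes n})=qz_n,\qquad z_n=\sum_{j=0}^{n-1}\pm\,b^j\,a\,b^{n-1-j}.$$
This has two consequences. First, the $b^{\otimes n}$-coordinate of a cycle in $U(\lie)_\k$ lies in $\mathfrak m$ for $n\geq1$, so $\mathcal B_{>0}\subset\Ker\epsilon$. Second, $z_n$ is an integral cycle, so $z_n\in\mathcal B$.

Suppose that $\mathcal B$ is generated in degrees $\leq N$. Its generators of positive degree lie in the right ideal $\bigoplus_{j\leq N}b^j\mathcal I$, hence so does $\mathcal B_{>0}$. But $z_{N+2}$ has the non-zero component $\pm b^{N+1}a\in b^{N+1}\mathcal I$. So neither $\mathcal B$ nor $H(U(\lie)_\k)$ is finitely generated.
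\end{proof}

The next statement was conjectured in \cite[Conjecture 3.5]{vyl}.
\begin{crl}
If $H_*(\ODJ(\K);\k)$ is a free $\k$-module, then it is a primitively generated Hopf algebra.
\end{crl}
\begin{proof}
By \eqref{eq:splitting}, condition (c) holds. So the algebra is generated by the $L_J$ and the $u_i$, which are primitive.
\end{proof}

\subsection{Minimal presentations}
Suppose that the conditions of Theorem \ref{thm:main} hold. The module $\CE_2(L)$ is spanned by the elements
$$\langle x,y\rangle:=[\overline x|y]-(-1)^{|x||y|}[\overline y|x],\qquad x\in L_A,\ y\in L_B,\ A\cap B=\varnothing,$$
and $d\langle x,y\rangle=[\{x,y\}]$. In particular, $H_1(\CE(L))=L/\{L,L\}$. Choose homogeneous elements $a_1,\dots,a_N\in L$ whose classes generate this module. By induction on $|J|$, every $x\in L_J$ is a Lie polynomial in the $a_i$. Let $\widehat x$ denote any such homogeneous polynomial.

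\begin{thm}\label{thm:relations}
Choose homogeneous identities $\sum_i\lambda_ia_i=\sum_s\{x_s,y_s\}$ that generate all linear relations between the classes of the $a_i$ in $L/\{L,L\}$. Choose homogeneous cycles $\sum_s\langle x'_s,y'_s\rangle$ that generate $H_2(\CE(L))$. Then $H_*(\OZK;\k)$ is presented by the generators $a_1,\dots,a_N$ and the corresponding relations
$$\sum_i\lambda_ia_i=\sum_s[\widehat x_s,\widehat y_s],\qquad\sum_s[\widehat x'_s,\widehat y'_s]=0.$$
\end{thm}
\begin{proof}
We use \cite[Theorem A.6]{vyl}, which states the following for a connected $\k$-algebra $A$. Suppose that the classes of elements $a_i$ generate $H_1(\oB A)$, with defining linear relations $[\sum\lambda_ia_i]=d\sum[K|K']$. Suppose also that cycles $\sum[P|P']$ generate $H_2(\oB A)$, where $K,K',P,P'$ are polynomials in the $a_i$. Then $A$ is presented by the $a_i$ and the relations $\sum\lambda_ia_i=\sum\overline KK'$ and $\sum\overline PP'=0$.

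For $A=U(L)$ our choices supply these data, by Proposition \ref{prp:pbw}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
Since $U(L)$ is projective over $\k$, Proposition \ref{prp:pbw}(3) gives $\Tor^{U(L)}_n(\k,\k)\cong H_n(\CE(L))$. This module is concentrated in squarefree multidegrees.

By the K\"unneth formula, $\CE(L)_J$ is the first page of the spectral sequence of the filtered complex $\CE(\lie)_J\otimes\k$. By Proposition \ref{prp:taylor}, it is also the first page for $\T_J\otimes\k$. For any filtered complex, the $n$-th column of the second page is the image of $H(F_n/F_{n-2})\to H(F_{n+1}/F_{n-1})$. This proves (1).

For the presentation in (2), make minimal choices in Theorem \ref{thm:relations}. The lower bounds follow from (1) and \cite[Theorem A.10(2)]{vyl}. That theorem says that, over a principal ideal domain, a homogeneous presentation of a connected algebra has at least $\gen\Tor_1$ generators and at least $\gen\Tor_2+\rel\Tor_1$ relations in each degree, provided that these modules are finitely generated.
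\end{proof}

\subsection{Examples}
We use Hochster's formula in the form $H_{|J|+n}(\T_J\otimes\k)\cong\rH_{n-1}(\K_J;\k)$, see \cite[\S3.2]{bp}.

\begin{exm}\label{exm:flag}
Let $\K$ be flag. Then $H(\C_\k)$ is generated by the $u_i$ for every $\k$, see \cite[Theorem 3.2]{vyl}. So $L_J$ is concentrated in degree $|J|$ for every $\k$, and is therefore free. The $n$-th column of the spectral sequence of $\T_J$ lies in total degree $|J|+n$, so the sequence collapses at the second page. Hence $\E_{n,|J|,J}\cong\rH_{n-1}(\K_J;\k)$. The cycles constructed in \cite[\S4.3]{vyl} lie in $\CE(L)$. With these cycles, Theorem \ref{thm:relations} becomes \cite[Theorem 1.1(1)]{vyl}.
\end{exm}

\begin{exm}
Suppose that every missing face has a vertex which lies in no other missing face. Then $S$ is determined by $\bigcup S$, and all differentials and brackets vanish. Over any ring, $H_*(\OZK;\k)$ has one generator $x_S$ of degree $2|\bigcup S|-|S|-1$ for each $S$ with $c(S)=1$. The defining relations are $[x_S,x_{S'}]=0$ for $(\bigcup S)\cap(\bigcup S')=\varnothing$. Each $W_J$ is simply connected, with the homology of a point or a sphere. So $\OZK$ is a product of loops on spheres.
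\end{exm}

\begin{exm}
Let $\K$ be the six-vertex triangulation of $\RR P^2$. Any two of its missing faces meet, so $\T^1_J=\T_J$. Thus $L_{[6]}$ is a shift of $\rH_*(\RR P^2;\k)$. The algebra $H_*(\OZK;\k)$ is finitely presented over every field, but it is not finitely generated over $\ZZ$ or over $\ZZ/4$.
\end{exm}

\section{Homotopical properties in the general case}\label{sec:homotopy}
\subsection{The product decomposition}
In this section we only use heaps whose letters are non-faces, since $L_J=0$ for $J\in\K$. For a pyramid $p$ with normal word $(J_r,\dots,J_0)$, put $W^{\wedge p}:=W_{J_r}\wedge\dots\wedge W_{J_0}$. Let $Y_i$ be the wedge of the spaces $W^{\wedge p}$ over all pyramids of type $i$. The iterated Samelson products
$$\langle\theta_{J_r},\langle\dots\langle\theta_{J_1},\theta_{J_0}\rangle\dots\rangle\rangle:W^{\wedge p}\to\OZK$$
define maps $Y_i\to\OZK$, which extend to loop maps $\Omega\Sigma Y_i\to\OZK$.

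\begin{thm}\label{thm:pyramids}
The product of these maps is a homotopy equivalence
$$\Omega\Sigma Y_m\times\dots\times\Omega\Sigma Y_1\to\OZK.$$
\end{thm}
\begin{proof}
Take coefficients in a field. By the Bott--Samelson theorem, $H_*(\Omega\Sigma Y_i)=T(V_i(L))$. All the spaces $W^{\wedge p}$ and their partial smash products are suspensions. So their reduced homology is primitive, and the Samelson products induce commutators. By Proposition \ref{prp:realisation} and Theorem \ref{thm:main}, the induced map in homology is the multiplication
$$T(V_m(L))\otimes\dots\otimes T(V_1(L))\to U(L).$$
It is an isomorphism by Proposition \ref{prp:pbw}(2). The field was arbitrary, so our map is an integral homology isomorphism. Both spaces are simply connected, since the $W_J$ are simply connected and $\ZK$ is $2$-connected. Whitehead's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decomposition}]
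Apply the Hilton--Milnor theorem to each finite type wedge $Y_i$. It gives
$$\Omega\Sigma Y_i\simeq\prod_\nu(\Omega\Sigma W^{\wedge\nu})^{\times D_{i,\nu}},\qquad\prod_\nu(1-t^\nu)^{D_{i,\nu}}=1-\sum_pt^p,$$
where $p$ runs over the pyramids of type $i$ and $t^p$ is the product of the variables $t_J$ over the letters of $p$. The second identity is the usual count of basic products. Put $D_\nu:=\sum_iD_{i,\nu}$. By unique factorisation into pyramids,
$$\prod_\nu(1-t^\nu)^{-D_\nu}=\sum_ht^h,$$
where $h$ runs over all heaps. By the Cartier--Foata identity \cite{cf}, the inverse of this series is the sum of $(-1)^rt_{J_1}\cdots t_{J_r}$ over all sets of pairwise commuting letters.
\end{proof}

\subsection{Spheres and Moore spaces}
\begin{proof}[Proof of Corollary \ref{crl:anick}]
For $J\in\K$ the space $W_J$ is simply connected and acyclic, hence contractible. Let $J\notin\K$ and $n=|J|$. Then $W_J$ is $(n-1)$-connected, of dimension at most $2n-2$. By the Freudenthal theorem, its homotopy groups are stable in degrees $\leq2n-2$.

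(1) Sufficiency follows from Theorem \ref{thm:decomposition} and the Hilton--Milnor theorem. Conversely, if $\OZK$ is such a product, then $\Sigma\OZK$ is a wedge of spheres. Since $\Omega\Sigma W_J$ is a factor of $\OZK$, the space $\Sigma W_J$ is a retract of this wedge. So its homology is free and its Hurewicz map is onto. By stability the same holds for $W_J$, which is therefore a wedge of spheres. The argument also works after localisation.

(2) The $p$-local stable stems vanish in degrees $1,\dots,2p-4$. Since $n\leq m\leq 2p-1$, we have $2n-3\leq n+2p-4$. By the Atiyah--Hirzebruch spectral sequence, the $p$-local Hurewicz map of $W_J$ is bijective in degrees $\leq2n-3$ and onto in degree $2n-2$. The homology in degree $2n-2$ is free. So every cyclic summand of $\rH_*(W_J;\ZZ_{(p)})$ is realised by a map from a sphere or a Moore space, and $W_J$ is $p$-locally a wedge of such spaces.

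At odd primes these wedges are closed under smash products \cite{nei}. Now apply Theorem \ref{thm:decomposition} and the Hilton--Milnor theorem. The last claim holds because $\rH_*(W_J;\ZZ)\cong L_J(\K;\ZZ)$ and $\Omega\Sigma W_J$ is a factor of $\OZK$.
\end{proof}

\appendix
\section{Enveloping algebras of squarefree Lie algebras}\label{sec:appendix}
We prove Proposition \ref{prp:pbw}. The three arguments adapt the classical straightening proof of the Poincar\'e--Birkhoff--Witt theorem, Lazard elimination, and the Koszul resolution.

The letters of two words in the same heap are matched canonically: the $s$-th occurrence of a set corresponds to its $s$-th occurrence. Intersecting letters never change their relative order. The transitive closure of this order is a partial order $\leq$ on the letters, and the words of the heap are its linear extensions \cite{vie}.

\begin{proof}[Proof of statement (1)]
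An \emph{inversion} of a word is a pair of letters that appear in the opposite order in the normal word of its heap. Such letters are disjoint. A word that is not normal has an adjacent inversion, so the map in (1) is onto.

We define $\rho:\bigoplus_w\g^{\otimes w}\to\bigoplus_h\g^{\otimes h}$ by induction on the length, and then on the number of inversions. On normal words $\rho$ is the identity. Otherwise we choose an adjacent inversion, at positions $t,t+1$, and put
\begin{equation}\label{eq:straightening}
\rho:=\rho\sigma_t+\rho\beta_t.
\end{equation}
We claim that the result does not depend on $t$. Once this is known for a given length, \eqref{eq:straightening} holds for every adjacent disjoint pair in words of that length. Indeed, such a pair is an inversion either before or after the swap, and $\sigma_t^2=1$, $\beta_t\sigma_t=-\beta_t$. Then $\rho$ descends to $U(\g)$ and is a left inverse of the map in (1).

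Let $t<t'$ be two choices. If $t'\geq t+2$, apply \eqref{eq:straightening} once more, at the other pair. Both choices give the same four terms, in which each of the two pairs is either swapped or bracketed.

If $t'=t+1$, the three letters involved are pairwise inverted, hence pairwise disjoint. Let $x,y,z$ be the corresponding tensor factors, and reverse their order in the two possible ways. Omitting Koszul signs, the results differ by the value of $\rho$ on
$$\cdots\big([\{x,y\},z]+[y,\{x,z\}]+[\{y,z\},x]\big)\cdots.$$
These words are shorter, so by induction the commutators may be replaced with brackets. The sum then vanishes by the Jacobi identity.
\end{proof}

\begin{proof}[Proof of statement (2)]
The letters of a heap $h$ that contain $m$ form a chain $b_1<\dots<b_s$. Let $p_t$ consist of the letters that are $\leq b_t$ but not $\leq b_{t-1}$; for $t=1$ the second condition is omitted. Then $p_t$ is a pyramid of type $m$, and $h=p_1\cdots p_sh'$ with $h'$ a heap on $[m-1]$. In any factorisation of this form, the letters $\leq b_t$ are exactly those of $p_1\cdots p_t$. So the factorisation is unique, and the first claim follows by induction on $m$.

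Let $\g'$ be the restriction of $\g$ to subsets of $[m-1]$. It suffices to show that $T(V_m(\g))\otimes U(\g')\to U(\g)$ is bijective. By (1) and the first claim, both sides are direct sums of the complexes $\g^{\otimes h}$ over all heaps. Put
$$n(h):=\sum_{t=1}^s\#\{\text{letters}\leq b_t\}.$$
Expand the commutators in the image of the summand indexed by $p_1\cdots p_sh'$. One term is the plain product. In every other term the letters are permuted inside the $p_t$, and for some $t$ a letter of $p_t$ stands to the right of $b_t$. The heap of such a term has a smaller value of $n$. Passing to normal words only adds terms of smaller length. So the map is unitriangular with respect to the pair (length, $n$), and is therefore bijective.
\end{proof}

\begin{proof}[Proof of statement (3)]
Write $U=U(\g)$. Consider the subcomplex $U\otimes_\tau\CE(\g)$ of the bar resolution $U\otimes_\tau\oB U$, and filter it by the total number of letters. By (1), the associated graded complex is the same construction for the zero bracket, and it splits over heaps.

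The summand of a heap $h$ has one copy of $\g^{\otimes h}$, suitably shifted, for each set of maximal letters of $h$; these are the letters placed in $\CE(\g)$. Apart from the internal part, the differential moves one such letter into $U$. If $h$ is non-empty, fix one maximal letter. Moving it exhibits the summand as the cone of an isomorphism. Hence $U\otimes_\tau\CE(\g)$ has homology $\k$, as does the bar resolution.

Thus $U\otimes_\tau N$ is acyclic, where $N:=\oB U/\CE(\g)$. In multidegree $\alpha$ this complex is filtered with quotients $U_\beta\otimes N_{\alpha-\beta}$. Here $U_0=\k$, and each $U_\beta$ is a bounded complex of projective modules. By induction on $|\alpha|$, every $N_\alpha$ is acyclic.
\end{proof}

\end{document}
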